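\documentclass[envcountsect,envcountsame]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\tr}[1]{\xrightarrow{#1}}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\st}[1]{\mathit{#1}}
\newcommand{\act}[1]{\mathsf{#1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\src}{src}
\DeclareMathOperator{\tgt}{tgt}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Branching Regularity of Basic Parallel Processes\\ Is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\pagestyle{plain}
\maketitle

\begin{abstract}
A process is branching regular when it is branching bisimilar to some finite
state system. Branching bisimilarity of normed Basic Parallel Processes (BPP)
is decidable by a theorem of Czerwi\'nski, Hofman and Lasota [2011], but the
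corresponding regularity problem has remained open. We prove that it is
undecidable, and in fact $\Sigma^0_1$-complete. This holds for normed systems
that have one visible action, no infinite silent run and only finitely many
weak bisimilarity classes. It follows that branching bisimilarity on normed
BPP, although decidable and semilinear, is not effectively semilinear.
\end{abstract}

\section{Introduction}

\paragraph{\textbf{The Problem.}}
Branching bisimilarity~\cite{gw96} is the counterpart for labeled transition
systems (LTSs) of divergence blind stuttering equivalence on Kripke
structures~\cite{dnv95}. A process may answer a transition after some silent
steps, provided that these steps do not change its equivalence class. An
infinite state process can therefore be equivalent to a finite one, and it is
then called \emph{branching regular}. The \emph{regularity problem} asks
whether a given process has this property, that is, whether it admits an exact
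finite abstraction. Together with equivalence checking, it is a standard
decision problem for any class of infinite state systems~\cite{kj06,srba04}.

We study it for \emph{Basic Parallel Processes} (BPP), also known as
commutative context-free processes or communication-free Petri nets. A state is
a multiset of variables, and a transition rewrites one variable independently
of the others. The sequential analogue, whose states are words, is called BPA.
A system of either kind is \emph{normed} when each variable can be rewritten to
the empty process.

\paragraph{\textbf{State of the Art.}}
Without silent steps, BPP is well understood. Strong bisimilarity is
decidable~\cite{chm93} and PSPACE-complete~\cite{jan03,srba02}, and
Jan\v{c}ar's algorithm~\cite{jan03} produces a description of the whole
relation by linear functions. Strong regularity is PSPACE-complete as
well~\cite{kot05,srba02}. For general Petri nets, where transitions can
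synchronize, strong regularity is decidable and weak regularity is
not~\cite{je96}.

With silent steps, Czerwi\'nski, Hofman and Lasota~\cite{chl11} proved that
branching bisimilarity is decidable on normed BPP. Fu~\cite{fu13} proved that
on normed BPA both branching bisimilarity and branching regularity are
decidable; see \cite{cj15,hh15} for complexity bounds. Yin et al.~\cite{yin14}
showed that branching bisimilarity is undecidable on every larger normed class
in the hierarchy of process rewrite systems. Normed BPP is thus the remaining
class of that hierarchy for which equivalence was known to be decidable and
regularity was unsettled. The strongest published lower bounds that we know for
regularity of BPP are Srba's PSPACE-hardness results for the strong and weak
cases~\cite{srba02,srba03}.

\paragraph{\textbf{Main Contributions.}}
We show that branching regularity of normed BPP is undecidable. From a
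two-counter machine $\cM$ we construct a normed BPP $\Delta_\cM$ with a
distinguished variable $B$. If $\cM$ halts then $\Delta_\cM$ has finitely many
branching bisimilarity classes altogether. If $\cM$ does not halt then the
processes $B,2B,3B,\ldots$, all reachable from $B$, are pairwise inequivalent.

A BPP cannot test a counter, nor can it synchronize a counter with a control
state. Its runs therefore cannot simulate $\cM$, and we place the computation
in the dependencies between equivalences instead. The proof uses two ideas.

\begin{itemize}
\item[(1)] The first is the \emph{bottom state} principle of Groote and
Vaandrager~\cite{gv90}, which Ranzato and Tapparo~\cite[Section~5]{rt09} extend
in their stuttering simulation algorithm. When inert steps
terminate, a transfer condition about stuttering paths is equivalent to a
one-step condition on the states that cannot stutter any further. In
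\cite{rt09} this serves to detect quickly that a candidate relation on a finite
system must be refined. We use it to check equivalences in an
infinite system. Our candidate pairs have the form $(x,x+T_q)$, where $x$ holds
the counters and the variable $T_q$ names a control state. If $x$ is a bottom
state then it must answer $x+T_q$ in one step, and the rules make this possible
only when the pair for a successor configuration is equivalent too. The same
principle, in the converse direction, verifies the finite quotient when $\cM$
halts.

\item[(2)] Branching bisimilarity is a congruence, so an equivalent pair remains
equivalent when $x$ grows. The machine simulated in this way is therefore
\emph{lossy}. We handle losses with a budget-and-restart technique due to
Mayr~\cite{mayr03}, related to the one for reset nets in~\cite{dfs98}. Our
version recovers from an arbitrary configuration with enough tokens, which is
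needed in order to collapse all the large processes.
\end{itemize}

The reduction also shows that the size of the finite quotient has no computable
bound, and that no algorithm computes a Presburger definition of branching
bisimilarity from a normed BPP. The phenomenon is specific to the branching
semantics, since every $\Delta_\cM$ is finite up to weak bisimilarity. All the
proofs are in Appendix~\ref{app}.

\section{Background}

\paragraph{\textbf{Notation.}}
Let $V$ be a finite set of variables. A \emph{process} is a multiset
$u\in\N^V$, whose elements are called \emph{tokens}. Multisets are written
additively and ordered componentwise. The empty one is $0$, the number of tokens
of $u$ is $|u|$, and $\supp(u)$ is the set of variables occurring in $u$. We
write $Z\in u$ for $u(Z)>0$. A variable is identified with a singleton multiset,
and a set of variables with the sum of its elements.

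A \emph{BPP} is a finite set of rules $Z\tr{\alpha}w$, where $Z\in V$,
$w\in\N^V$ and $\alpha$ is either a visible action or the silent action $\tau$.
Such a rule generates the transitions $u+Z\tr{\alpha}u+w$ for all $u\in\N^V$.
The reflexive and transitive closure of $\tr{\tau}$ is denoted by $\Ra$. The BPP
is \emph{normed} if $0$ is reachable from every variable.

\paragraph{\textbf{Branching Bisimulation.}}
A symmetric relation $R$ on the states of an LTS is a \emph{branching
bisimulation} if, whenever $u\,R\,v$ and $u\tr{\alpha}u'$, one of the following
holds:
\begin{itemize}
\item[(1)] $\alpha=\tau$ and $u'\,R\,v$;
\item[(2)] $v\Ra v_1\tr{\alpha}v'$ for some $v_1,v'$ with $u\,R\,v_1$ and
$u'\,R\,v'$.
\end{itemize}
The largest such relation is \emph{branching bisimilarity}, denoted here by
$\approx$. We use three standard facts~\cite{bas96,chl11,gw96}.
\begin{itemize}
\item[(F1)] $\approx$ is an equivalence, and on a BPP $u\approx v$ implies
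$u+w\approx v+w$.
\item[(F2)] If $u\approx v$ and $u\Ra u'$ then $v\Ra v'\approx u'$ for some $v'$.
\item[(F3)] If $u\Ra u'\Ra u''$ and $u''\approx u$ then $u'\approx u$.
\end{itemize}
A process is \emph{branching regular} if it is branching bisimilar to a state of
a finite LTS. Equivalently, the processes reachable from it lie in finitely many
classes of~$\approx$.

A \emph{weak bisimulation} is a symmetric relation $R$ such that $u\,R\,v$ and
$u\tr{\alpha}u'$ imply $u'\,R\,v'$ for some $v'$ with
$v\Ra\tr{\alpha}\Ra v'$, or with $v\Ra v'$ if $\alpha=\tau$. Weak bisimilarity
is the largest weak bisimulation.

\section{Bottom States}\label{sec-bottom}

Let $\equiv$ be an equivalence on processes. A transition $u\tr{\alpha}u'$ is
\emph{inert} for $\equiv$ if $\alpha=\tau$ and $u\equiv u'$. A \emph{bottom
state} of $\equiv$ is a process without outgoing inert transitions. In
\cite{gv90,rt09} bottom states exist because the system is finite and its inert
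cycles have been collapsed. Finiteness is not essential, and termination of
silent runs can take its place. We need the principle in the following form.

\begin{lemma}\label{lem-bottom}
Consider a BPP without infinite silent runs.
\begin{itemize}
\item[{\rm (i)}] If $u\approx v$ and $u\Ra u'$ then $v\Ra b\approx u'$ for some
bottom state $b$ of $\approx$.
\item[{\rm (ii)}] Let $b$ be a bottom state of $\approx$. If $u\approx b$ and
$u\tr{\alpha}u'$ is not inert for $\approx$, then $b\tr{\alpha}b'\approx u'$ for
some $b'$.
\item[{\rm (iii)}] Let $\beta:\N^V\to\N^V$ satisfy $u\Ra\beta(u)$ and
$\beta(\beta(u))=\beta(u)$ for all $u$, and let $u\equiv v$ mean
$\beta(u)=\beta(v)$. Assume that for every transition $u\tr{\alpha}u'$ that is
not inert for $\equiv$ there is a transition $\beta(u)\tr{\alpha}b'\equiv u'$.
Then $u\equiv v$ implies $u\approx v$.
\end{itemize}
\end{lemma}

Parts (i) and (ii) will extract a computation from an equivalence. Part (iii)
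will build an equivalence from a computation.

\section{Token Machines}\label{sec-token}

A \emph{token machine} has a finite set $\cC$ of counters and a finite set $Q$
of control states. Each $q\in Q$ has a source $\src(q)\in\cC$, a target
$\tgt(q)\in\cC\cup\{0\}$ and two successors $q^+,q^-\in Q$. A configuration is a
pair $(q,x)$ with $x\in\N^\cC$. The \emph{exact steps} are
\[
\begin{array}{rcll}
(q,\,x+\src(q)) &\;\vdash\;& (q^+,\,x+\tgt(q)), &\\[2pt]
(q,\,x) &\;\vdash\;& (q^-,\,x) &\quad\text{if $\src(q)\notin x$ and $x\neq 0$.}
\end{array}
\]
Thus the machine tries to move a token from the source to the target, where the
target $0$ discards it. Exact steps are deterministic, and they stop only when
no token is left. A \emph{loss step} leads from $(q,x+C)$ to $(q,x)$, for any
$C\in\cC$. A \emph{lossy run} is a sequence of exact steps and loss steps. No
step increases the number of tokens.

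Let $\cM$ be a two-counter machine with labels $1,\ldots,h$, where $h>1$ is the
halting label. Each label $l<h$ carries an increment
``$c_j:=c_j+1$; goto $l'$'' or a test
``if $c_j>0$ then $c_j:=c_j-1$; goto $l'$ else goto $l''$''. The machine starts
at label $1$ with $c_1=c_2=0$. Whether it halts is a $\Sigma^0_1$-complete
problem~\cite{min67}.

The token machine $\cT_\cM$ has counters $\cC=\{C_1,C_2,B,U\}$, where $B$ is a
budget and $U$ collects used tokens. Its control states are listed below, for
$l<h$. The name $\st{tick}_h$ stands for $\st{clear}_1$.
\[
\begin{array}{l@{\qquad}c@{\qquad}c@{\qquad}l@{\qquad}l}
q & \src(q) & \tgt(q) & q^+ & q^-\\ \hline
\st{tick}_l & B & U & \st{do}_l & \st{fail}\\
\st{do}_l\ \text{(increment)} & B & C_j & \st{tick}_{l'} & \st{fail}\\
\st{do}_l\ \text{(test)} & C_j & U & \st{tick}_{l'} & \st{tick}_{l''}\\
\st{fail} & U & 0 & \st{clear}_1 & \st{clear}_1\\
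\st{clear}_1 & C_1 & B & \st{clear}_1 & \st{clear}_2\\
\st{clear}_2 & C_2 & B & \st{clear}_2 & \st{clear}_3\\
\st{clear}_3 & U & B & \st{clear}_3 & \st{tick}_1
\end{array}
\]
The machine simulates $\cM$ until $\cM$ halts or the budget is exhausted. In the
second case it pays a penalty of one token. It then returns all the tokens to
$B$ and starts again.

\begin{lemma}\label{lem-token}
Let $(q,x)$ be any configuration of $\cT_\cM$.
\begin{itemize}
\item[{\rm (i)}] If $\cM$ halts in $K$ steps and $|x|\geq 2K+1$, then the exact
run from $(q,x)$ is infinite and always has at least two tokens.
\item[{\rm (ii)}] If there is an infinite lossy run from $(q,x)$, then $\cM$
halts in at most $|x|$ steps.
\end{itemize}
\end{lemma}

\section{The Reduction}

\subsection{Rules}

The variables of $\Delta_\cM$ are the four counters of $\cT_\cM$ and the
\emph{flags}
\[
F=\{T_q,\,A_q \mid q\in Q\},
\]
so that $V=\cC\cup F$. Every process is uniquely of the form $x+g$ with
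$x\in\N^\cC$ and $g\in\N^F$, and $x$ is its \emph{counter part}. The letters
$x,y$ always range over $\N^\cC$, and $g$ over $\N^F$. For a counter $C$, a set
$H\subseteq F$ is \emph{$C$-closed} if, for all $q\in Q$,
\[
T_q\in H \text{ and } \src(q)=C \quad\text{imply}\quad A_q\in H.
\]
In particular, $\varnothing$ and $F$ are $C$-closed. The rules are as follows,
for all $C\in\cC$, $Y\in F$ and $q\in Q$. All the displayed visible actions are
distinct.
\[
\begin{array}{l@{\quad}l@{\qquad}l}
 & \text{rules of counters} & \text{rules of flags}\\ \hline
\text{(R1)} & C\tr{\tau}H \quad\text{for each $C$-closed $H$} & Y\tr{\tau}0\\[2pt]
\text{(R2)} & C\tr{\act{d}_C}2C & \\[2pt]
\text{(R3)} & C\tr{\act{e}_Y}C & Y\tr{\act{e}_Y}Y,\quad Y\tr{\act{e}_Y}0\\[2pt]
\text{(R4)} & C\tr{\act{t}_q}C \quad\text{if } C=\src(q) & T_q\tr{\act{t}_q}T_q\\
 & C\tr{\act{t}_q}C+T_{q^-} \quad\text{if } C\neq\src(q) & \\[2pt]
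\text{(R5)} & C\tr{\act{a}_q}C+\tgt(q)+T_{q^+} & A_q\tr{\act{a}_q}A_q+\tgt(q)
\end{array}
\]
By (R1), any token can be erased silently. Hence $u\Ra v$ whenever $v\leq u$, and
$\Delta_\cM$ is normed. A silent step never creates a counter token: it either
consumes one, or just erases a flag. So there is no infinite silent run, and
Lemma~\ref{lem-bottom} applies.

We say that $x$ \emph{absorbs} the flag $Y$ if $x+Y\approx x$. Informally, $x$
absorbs $T_q$ when $\cT_\cM$ can run forever from $(q,x)$. The flag $A_q$ plays
the same role for the moment at which a token has left the source of $q$ and has
not yet reached the target.

Rules (R4) and (R5) encode the zero test and the increment. A counter can imitate
the action of a flag, but it then releases the next flag, which has to be
absorbed in turn. The decrement is encoded by (R1). Suppose that $y+C$ is a
bottom state that absorbs $Y$, and that it answers the erasure of $C$ by
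consuming its own copy of $C$:
\[
\begin{array}{ccc}
y+C+Y & \;\tr{\;\tau\;}\; & y+Y\\
\approx & & \approx\\
y+C & \;\tr{\;\tau\;}\; & y+H
\end{array}
\]
For most flags the choice $H=\{Y\}$ makes the two results identical, so that no
obligation arises. Such exact copies are familiar from the technique of
Defender's forcing~\cite{js08}. If $Y=T_q$ and $\src(q)=C$, however, then $H$
either omits $T_q$ or also contains $A_q$. In the first case $y$ will have to
absorb $T_q$, which corresponds to a loss. In the second case $y$ will have to
absorb $A_q$, which corresponds to the decrement. Finally, (R2) and (R3) serve to
tell different counters and different flags apart.

\subsection{From Halting to a Finite Quotient}\label{sec-yes}

In this subsection $\cM$ halts in $K$ steps, and $\theta=2K+1$. Call $(q,x)$
\emph{live} if, for some $x_0\leq x$, the exact run from $(q,x_0)$ is infinite
and always has at least two tokens. Our candidates for absorption by $x$ are the
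flags in
\[
W(x)=\{T_q\mid (q,x)\text{ is live}\}\;\cup\;
\{A_q\mid x\neq 0\text{ and }(q^+,x+\tgt(q))\text{ is live}\}.
\]

\begin{lemma}\label{lem-W}
For all $x$ and $q$:
\begin{itemize}
\item[{\rm (W1)}] $W$ is monotone, $W(0)=\varnothing$, and $W(x)=F$ if
$|x|\geq\theta$.
\item[{\rm (W2)}] If $T_q\in W(x)$ and $\src(q)\notin x$ then $T_{q^-}\in W(x)$.
\item[{\rm (W3)}] If $T_q\in W(x+\src(q))$ then $T_q\in W(x)$ or $A_q\in W(x)$.
\item[{\rm (W4)}] If $A_q\in W(x)$ then $T_{q^+}\in W(x+\tgt(q))$.
\end{itemize}
\end{lemma}

Let $\bar x$ be given by $\bar x(C)=\min(x(C),\theta)$. We assign a bottom state
to each process by capping its counters and erasing the repeated flags and the
candidate flags:
\[
\beta(x+g)=\bar x+\bigl(\supp(g)\smallsetminus W(x)\bigr).
\]
Properties (W1)--(W4) are what the one-step test of Lemma~\ref{lem-bottom}(iii)
requires.

\begin{theorem}\label{th-yes}
If $\cM$ halts in $K$ steps then $u\approx\beta(u)$ for every process $u$. Hence
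$\approx$ has at most $(2K+2)^4\,2^{|F|}$ classes on $\Delta_\cM$.
\end{theorem}

\subsection{From an Equivalence to Halting}\label{sec-no}

Now let $\cM$ be arbitrary. Suppose that $\approx$ fails to preserve some
counter, that is, $u\approx v$ and $u(C)>v(C)$ for some processes $u,v$ and some
$C\in\cC$. Let $N\geq 1$ be the least value of $u(C)$ over all such triples. A
process is \emph{small} if each of its four counter values is less than $N$.
Silent steps preserve smallness.

The choice of $N$ provides the bottom states that we need. It also lets us
isolate a single flag from an equivalence between small processes.

\begin{lemma}\label{lem-small}\mbox{}
\begin{itemize}
\item[{\rm (i)}] Equivalent small processes have the same counter part. Every
small $x\in\N^\cC$ is a bottom state of $\approx$.
\item[{\rm (ii)}] If $x$ is small, $x+g\approx x+g'$, $Y\in g$ and $Y\notin g'$,
then $x$ absorbs $Y$.
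\end{itemize}
\end{lemma}

The next lemma supplies an initial configuration for a run of $\cT_\cM$, and the
one after it shows that this run can always be continued.

\begin{lemma}\label{lem-start}
For some counter $C$, the process $(N-1)C$ absorbs all the flags with at most one
exception.
\end{lemma}

\begin{lemma}\label{lem-step}
If $|x|<N$ and $x$ absorbs $T_q$, then an exact step or a loss step leads from
$(q,x)$ to a configuration $(p,x')$ such that $x'$ absorbs $T_p$.
\end{lemma}

By Lemma~\ref{lem-token}(ii), the resulting infinite lossy run certifies that
$\cM$ halts.

\begin{theorem}\label{th-no}
If $u\approx v$ in $\Delta_\cM$ and $u(C)>v(C)$ for some counter $C$, then $\cM$
halts in fewer than $u(C)$ steps.
\end{theorem}

\subsection{Undecidability}

Theorems~\ref{th-yes} and~\ref{th-no} give the two directions of the reduction.

\begin{theorem}[\textbf{Undecidability}]\label{th-main}
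The process $B$ of $\Delta_\cM$ is branching regular iff $\cM$ halts. Branching
regularity is $\Sigma^0_1$-complete, both for normed BPP and for arbitrary BPP.
\end{theorem}

Since $\Delta_\cM$ has no infinite silent run, undecidability also holds for
branching bisimilarity with explicit divergence.

Every congruence of the monoid $\N^V$ is semilinear~\cite{es69}, and so is
definable in Presburger arithmetic. On a normed BPP, the relation $\approx$ thus
has a finite description, and each individual pair can be tested~\cite{chl11}.
Nevertheless the description cannot be computed.

\begin{corollary}\label{cor}
The following hold for normed BPP.
\begin{itemize}
\item[{\rm (i)}] No algorithm computes from a BPP a Presburger formula that
defines $\approx$.
\item[{\rm (ii)}] No computable function of the size of a BPP bounds, for each of
its branching regular variables, the size of the least equivalent finite LTS.
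\item[{\rm (iii)}] Given a BPP and a variable $Z$, it is undecidable whether
$w+Z\approx w$ for some process $w$.
\end{itemize}
\end{corollary}

In a weak bisimulation, an answer may end by erasing the flags that it has just
released. The encoded computation then disappears.

\begin{proposition}\label{prop-weak}
For every $\cM$, weak bisimilarity has at most $15+2^{|F|}$ classes on
$\Delta_\cM$.
\end{proposition}

\subsection{Adapting the Reduction for One Visible Action}

Let $\alpha_3,\ldots,\alpha_r$ be the visible actions of $\Delta_\cM$. We define
a BPP $\Delta'_\cM$ with a single visible action $\bullet$ and new variables
$P_1,\ldots,P_r$, called \emph{markers}. The silent rules of $\Delta_\cM$ are
kept. Each rule $Z\tr{\alpha_i}w$ is replaced by $Z\tr{\bullet}w+P_i$. We also
add, for $Z\in V$, $1\leq i\leq r$ and $1\leq j<r$,
\[
Z\tr{\bullet}Z+P_1,\quad\;
P_i\tr{\tau}0,\quad\;
P_1\tr{\bullet}0,\quad\;
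P_1\tr{\bullet}P_1,\quad\;
P_{j+1}\tr{\bullet}P_{j+1}+P_j .
\]
A marker records which action has been performed, while the number of its copies
cannot be observed. Let $\approx'$ be branching bisimilarity on $\Delta'_\cM$.

\begin{lemma}\label{lem-one}
Let $u,v\in\N^V$, and let $m,m'$ be multisets of markers with the same support.
\begin{itemize}
\item[{\rm (i)}] If $u\approx v$ then $u+m\approx' v+m'$. The same implication
holds for weak bisimilarity on the two systems.
\item[{\rm (ii)}] If $u\approx' v$ then $u\approx v$.
\end{itemize}
\end{lemma}

\begin{theorem}\label{th-one}
Branching regularity is undecidable for normed BPP that have one visible action,
no infinite silent run and finitely many weak bisimilarity classes.
\end{theorem}

\section{Conclusion}

Branching regularity is undecidable for normed BPP. This separates regularity
from equivalence checking on the same class~\cite{chl11}, and it separates
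parallel from sequential composition, for which regularity of normed processes is
decidable~\cite{fu13}. Both directions of the reduction are checked with the bottom state
principle of \cite{gv90,rt09}. The construction needs counters that silently
turn into flags. We do not know whether regularity becomes decidable when every
silent rule has the form $Z\tr{\tau}0$.

\appendix
\section{Appendix}\label{app}

\noindent\emph{Proof of Lemma~\ref{lem-bottom}.}
(i) Apply (F2), and then follow inert transitions as long as possible. This
terminates because there is no infinite silent run.

(ii) Clause (1) of the definition would give $\alpha=\tau$ and
$u'\approx b\approx u$, which is excluded. Hence
$b\Ra b_1\tr{\alpha}b'\approx u'$ with $b_1\approx u\approx b$. By (F3), every
step of $b\Ra b_1$ is inert. Since $b$ is a bottom state, $b_1=b$.

(iii) We check that $\equiv$ is a branching bisimulation. Let $u\equiv v$ and
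$u\tr{\alpha}u'$. If this transition is inert for $\equiv$ then clause (1) holds.
Otherwise $v\Ra\beta(v)=\beta(u)\tr{\alpha}b'\equiv u'$ and $u\equiv\beta(u)$, so
clause (2) holds. \qed

\bigskip
\noindent\emph{Proof of Lemma~\ref{lem-token}.}
We make three observations on exact runs.
\begin{itemize}
\item[(a)] A token disappears only in a step from $\st{fail}$, and such a step
leads to $\st{clear}_1$.

\item[(b)] Every infinite exact run visits $\st{clear}_1$. Indeed, a run that
avoids $\st{clear}_1$ also avoids $\st{fail}$. It leaves $\st{clear}_2$ and
$\st{clear}_3$ after finitely many steps, and then alternates between
$\st{tick}$ and $\st{do}$ states. There $B$ is never incremented, and it is
decremented at each $\st{tick}$ state. This cannot go on forever.

\item[(c)] From $\st{clear}_1$ with $n\geq 1$ tokens the run reaches
$(\st{tick}_1,nB)$. Until it next meets $\st{fail}$ or $\st{clear}_1$, it follows
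the computation of $\cM$ from the initial configuration, with $C_1,C_2$ holding
$c_1,c_2$. Each simulated instruction takes one or two tokens from $B$. The first
step puts a token in $U$, and $U$ does not decrease during the simulation. Hence
there are two possibilities. Either $\cM$ halts in at most $n$ steps and the run
returns to $\st{clear}_1$ with $n$ tokens, or the run enters $\st{fail}$ with $U$
nonempty and loses a token. If $\cM$ halts in $K$ steps and $n\geq 2K$, the
budget suffices and the first possibility occurs.
\end{itemize}

(i) Note that $K\geq 1$. By (a) and (b), the run reaches $\st{clear}_1$ after
losing at most one token, so with at least $2K\geq 2$ tokens. By (c), it then
continues forever and loses no further token.

(ii) From some point on, the number of tokens has a constant value $n\leq|x|$.
All the later steps are exact, and $n\geq 1$. By (b), this part of the run visits
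$\st{clear}_1$. As no token is lost, (c) shows that $\cM$ halts in at most $n$
steps. \qed

\bigskip
\noindent\emph{Proof of Lemma~\ref{lem-W}.}
Liveness is preserved by adding tokens, and it requires at least two tokens.
Together with Lemma~\ref{lem-token}(i), this gives (W1). Property (W4) holds by
definition.

For (W2), let $x_0\leq x$ witness that $(q,x)$ is live. Then
$\src(q)\notin x_0$, so the exact run continues with $(q^-,x_0)$. Thus $(q^-,x)$
is live.

For (W3), let $C=\src(q)$ and let $x_0\leq x+C$ witness that $(q,x+C)$ is live.
If $C\notin x_0$ then $x_0\leq x$, so $T_q\in W(x)$. Otherwise $x_0=x_1+C$ with
$x_1\leq x$. Since $|x_0|\geq 2$, we have $x\neq 0$. The exact run continues with
$(q^+,x_1+\tgt(q))$, so $(q^+,x+\tgt(q))$ is live. Hence $A_q\in W(x)$. \qed

\bigskip
\noindent\emph{Proof of Theorem~\ref{th-yes}.}
Either $\bar x=x$ or $|\bar x|\geq\theta$, so (W1) gives $W(\bar x)=W(x)$.
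Therefore $\beta$ is idempotent. Also $\beta(u)\leq u$, so $u\Ra\beta(u)$. Let
$u\equiv v$ mean $\beta(u)=\beta(v)$. Then
\[
x+g\equiv x'+g' \quad\text{iff}\quad
\bar x=\overline{x'} \;\text{ and }\; \supp(g)\cup W(x)=\supp(g')\cup W(x').
\eqno(*)
\]
The capped value of $x+y$ depends only on $\bar x$ and $y$, and
$W(x)\subseteq W(x+y)$. So $(*)$ shows that $u\equiv v$ implies $u+w\equiv v+w$.

We verify the hypothesis of Lemma~\ref{lem-bottom}(iii). Let $u=x+g$ and
$b=\beta(u)$, and let $u\tr{\alpha}u'$ be a transition that is not inert for
$\equiv$. Every counter that occurs in $u$ occurs in $b$. If a flag occurs in $u$
and not in $b$ then it belongs to $W(x)$; in that case $x\neq 0$ by (W1), so $b$
contains a counter. There are three kinds of rules.

\medskip
\noindent\emph{Case 1: the rule has the form $Z\tr{\alpha}Z+\delta$.}
This covers all the visible rules except $Y\tr{\act{e}_Y}0$. Here $u'=u+\delta$.
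If $Z\in b$ then $b\tr{\alpha}b+\delta\equiv u'$. Otherwise $Z$ is a flag in
$W(x)=W(\bar x)$, and $b$ answers with a rule of a counter.
\begin{itemize}
\item[--] Let $\alpha=\act{e}_Z$, so that $u'=u$. By (R3), $b\tr{\alpha}b$.
\item[--] Let $Z=T_q$ and $\alpha=\act{t}_q$, so that $u'=u$. If $\src(q)\in x$
then $b\tr{\alpha}b$. Otherwise $b\tr{\alpha}b+T_{q^-}$, and
$b+T_{q^-}\equiv b$ by (W2).
\item[--] Let $Z=A_q$ and $\alpha=\act{a}_q$, so that $u'=u+\tgt(q)$. Then
$b\tr{\alpha}b+\tgt(q)+T_{q^+}$. By (W4) applied to $\bar x$, we have
$b+\tgt(q)+T_{q^+}\equiv b+\tgt(q)\equiv u'$.
\end{itemize}

\noindent\emph{Case 2: the rule is $Y\tr{\tau}0$ or $Y\tr{\act{e}_Y}0$, for a flag
$Y$.}
Suppose that $u'\equiv u$. As the transition is not inert, $\alpha=\act{e}_Y$.
Since $b$ contains $Y$ or a counter, (R3) gives $b\tr{\alpha}b\equiv u'$. Suppose
instead that $u'\not\equiv u$. By $(*)$, $Y\notin W(x)$ and $g(Y)=1$. Hence
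$Y\in b$ and $b\tr{\alpha}b-Y=\beta(u')$.

\medskip
\noindent\emph{Case 3: the rule is $C\tr{\tau}H$, for a counter $C$.}
Write $x=y+C$, so that $u'=y+g+H$. If $x(C)>\theta$ then $\bar y=\bar x$ and
$W(y)=W(x)=F$, and the transition would be inert. Hence $x(C)\leq\theta$ and
$\bar x=\bar y+C$. Define
\[
L=\bigl(\supp(g)\cap W(x)\bigr)\smallsetminus W(y),
\qquad
L'=\{A_q\mid T_q\in L,\ \src(q)=C\}.
\]
Thus $L$ consists of the flags of $u$ that $b$ lacks and now has to recreate. By
(W3), $L'\subseteq W(y)$. The set $H'=H\cup L\cup L'$ is $C$-closed, so
\[
b\tr{\tau}b'=\bar y+\bigl(\supp(g)\smallsetminus W(x)\bigr)+H'.
\]
Moreover,
\[
\bigl(\supp(g)\smallsetminus W(x)\bigr)\cup H\cup L\cup L'\cup W(y)
=\supp(g)\cup H\cup W(y),
\]
and so $b'\equiv u'$ by $(*)$.

\medskip
Lemma~\ref{lem-bottom}(iii) now yields $u\approx\beta(u)$ for all $u$. The map
$\beta$ takes at most $(\theta+1)^4\,2^{|F|}$ values. \qed

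\bigskip
\noindent\emph{Proof of Lemma~\ref{lem-small}.}
(i) If two equivalent processes differ on a counter, then the larger of the two
values is at least $N$. So they are not both small. A silent step from a small
$x\in\N^\cC$ consumes a counter token. It leads to a small process with a
different counter part, and hence it is not inert.

(ii) Since $x+g\Ra x+Y$, Lemma~\ref{lem-bottom}(i) gives a bottom state $b$ with
$x+g'\Ra b\approx x+Y$. The process $b$ is small, so its counter part is $x$ by
(i). Thus the run $x+g'\Ra b$ only erases flags, and $Y\notin b$. By
Lemma~\ref{lem-bottom}(ii), the transition $x+Y\tr{\act{e}_Y}x$ has an answer
$b\tr{\act{e}_Y}b'\approx x$. As $Y\notin b$, this answer uses a rule
$C\tr{\act{e}_Y}C$, so $b'=b$. Hence $x+Y\approx b\approx x$. \qed

\bigskip
\noindent\emph{Proof of Lemma~\ref{lem-start}.}
Choose $u\approx v$ and $C$ with $u(C)=N>v(C)$, and let $y=(N-1)C$. Since
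$u\Ra NC$, Lemma~\ref{lem-bottom}(i) gives a bottom state $b$ with
$v\Ra b\approx NC$. We have $b(C)\leq v(C)<N$. No counter $C'\neq C$ occurs in
$b$, because no silent descendant of $NC$ can perform $\act{d}_{C'}$. So $b$ is
small.

Consider first the transition $NC\tr{\tau}y+F$. By (F2), $b\Ra z\approx y+F$ for
some $z$. By Lemma~\ref{lem-small}(i), the counter part of $z$ is $y$. Silent
steps do not increase counters and $b(C)\leq N-1$, so $b=y+g$ and $z=y+g'$ with
$g'\leq g$. Lemma~\ref{lem-small}(ii), applied to $y+F\approx y+g'$, shows that
$y$ absorbs every flag that does not occur in $g$.

Consider next the transition $NC\tr{\tau}y$. If it is inert then
$y+g=b\approx y$. Otherwise Lemma~\ref{lem-bottom}(ii) gives
$b\tr{\tau}b'\approx y$. By Lemma~\ref{lem-small}(i), the counter part of $b'$ is
$y$, so this step erases one flag. In both cases $y+g''\approx y$, where $g''$ is
$g$ with at most one token removed. By Lemma~\ref{lem-small}(ii), $y$ absorbs
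every flag that occurs in $g''$. Only the removed flag, if any, can fail to be
absorbed. \qed

\bigskip
\noindent\emph{Proof of Lemma~\ref{lem-step}.}
Let $C=\src(q)$. By Lemma~\ref{lem-small}(i), $x$ is a bottom state. By
Lemma~\ref{lem-bottom}(ii), it answers every non-inert transition of $x+T_q$ in a
single step.

Suppose that $C\notin x$. By (R4), the answer to $x+T_q\tr{\act{t}_q}x+T_q$ can
only be $x\tr{\act{t}_q}x+T_{q^-}$. Hence $x\neq 0$ and
$x+T_{q^-}\approx x+T_q\approx x$. The exact step $(q,x)\vdash(q^-,x)$ is as
required.

Suppose now that $x=y+C$. By Lemma~\ref{lem-small}(i), the transition
$x+T_q\tr{\tau}y+T_q$ is not inert, and its answer leads to a process with
counter part $y$. Therefore
\[
y+H\approx y+T_q \quad\text{for some $C$-closed set } H.
\]
If $T_q\notin H$ then $y$ absorbs $T_q$ by Lemma~\ref{lem-small}(ii), and we take
the loss step to $(q,y)$.

If $T_q\in H$ then $A_q\in H$, and $y$ absorbs $A_q$ by
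Lemma~\ref{lem-small}(ii). The process $y$ is a bottom state too. By (R5), its
answer to $y+A_q\tr{\act{a}_q}y+A_q+\tgt(q)$ can only be
$y\tr{\act{a}_q}y+\tgt(q)+T_{q^+}$. Using (F1), we obtain
\[
y+\tgt(q)+T_{q^+}\;\approx\; y+A_q+\tgt(q)\;\approx\; y+\tgt(q).
\]
The exact step $(q,x)\vdash(q^+,y+\tgt(q))$ is as required. \qed

\bigskip
\noindent\emph{Proof of Theorem~\ref{th-no}.}
By hypothesis, $N$ is defined and $N\leq u(C)$. There are at least two control
states, so Lemma~\ref{lem-start} gives a configuration $(q,x)$ such that
$|x|=N-1$ and $x$ absorbs $T_q$. No step increases the number of tokens. Hence
Lemma~\ref{lem-step} can be applied indefinitely, and it yields an infinite lossy
run from $(q,x)$. By Lemma~\ref{lem-token}(ii), $\cM$ halts in at most $N-1$
steps. \qed

\bigskip
\noindent\emph{Proof of Theorem~\ref{th-main}.}
If $\cM$ halts then $B$ is regular by Theorem~\ref{th-yes}. By (R1) and (R2), all
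the processes $nB$, $n\geq 0$, are reachable from $B$. If $\cM$ does not halt then
they are pairwise inequivalent by Theorem~\ref{th-no}, so $B$ is not regular. As
$\Delta_\cM$ is normed and computable from $\cM$, the problem is
$\Sigma^0_1$-hard for normed BPP.

For membership in $\Sigma^0_1$ we follow Esparza's argument for weak
bisimilarity~\cite{esp97}. A finite LTS can be added to a BPP by treating its
states as new variables. On the extended BPP, $\approx$ is a congruence and hence
is Presburger definable~\cite{es69}. The reachability relation of a BPP has a
computable Presburger definition~\cite{esp97}; applied to the silent rules, this
defines $\Ra$. It is therefore decidable whether a given Presburger formula
defines a branching bisimulation that relates a given process to a state of the
finite LTS. Enumerating all the finite LTSs and all the formulas semidecides
regularity. \qed

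\bigskip
\noindent\emph{Proof of Corollary~\ref{cor}.}
If $\cM$ halts then $\theta B+B\approx\theta B$ by Theorem~\ref{th-yes}.
Conversely, if $w+B\approx w$ for some $w$ then $\cM$ halts by
Theorem~\ref{th-no}. This proves (iii). A Presburger definition of $\approx$
would turn the existence of $w$ into a sentence of a decidable theory, which
proves (i).

For (ii), let $\cM$ halt after exactly $K$ steps. Then $B$ is regular, and
$0,B,\ldots,KB$ are pairwise inequivalent by Theorem~\ref{th-no}. Every finite
LTS equivalent to $B$ thus has more than $K$ states. A computable bound on its
size would bound $K$, and so would decide the halting problem. \qed

\bigskip
\noindent\emph{Proof of Proposition~\ref{prop-weak}.}
Relate $u=x+g$ and $v=x'+g'$ when $\supp(x)=\supp(x')$ and, in case $x=0$, also
$\supp(g)=\supp(g')$. This equivalence has $15+2^{|F|}$ classes. We show that it
is a weak bisimulation. Let $u\tr{\alpha}u'$.

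Suppose that $x\neq 0$. If $\alpha$ is visible then some counter of $v$ can
perform $\alpha$. All the rules labeled $\alpha$ have the same nonnegative effect
on the counters, so the results are related. If $\alpha=\tau$ and $u'$ contains a
counter, then $v$ erases the counters that do not occur in $u'$. If $\alpha=\tau$
and $u'$ contains no counter, then $v$ applies a rule $C\tr{\tau}F$ and erases
tokens until $\supp(u')$ is left.

Suppose that $x=0$. A rule of the form $Y\tr{\alpha}Y+\delta$ is copied by $v$. A
rule $Y\tr{\alpha}0$ is answered by erasing the flags that do not occur in $u'$,
after applying $Y\tr{\act{e}_Y}Y$ if $\alpha=\act{e}_Y$. \qed

\bigskip
\noindent\emph{Proof of Lemma~\ref{lem-one}.}
(i) We check that the pairs $(u+m,v+m')$ with $u\approx v$ and
$\supp(m)=\supp(m')$ form a branching bisimulation. Consider a transition of
$u+m$.
\begin{itemize}
\item[--] A transition that comes from a rule of $\Delta_\cM$ is answered as in
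$\Delta_\cM$. Both sides gain the same marker, or none.
\item[--] If a rule $Z\tr{\bullet}Z+P_1$ with $Z\in V$ is used then $u\neq 0$.
Every variable of $\Delta_\cM$ has a visible rule, so $v\neq 0$, and $v$ can also
produce $P_1$.
\item[--] A rule of a marker that keeps that marker is copied.
\item[--] Suppose that a copy of $P_i$ is removed and $m(P_i)\geq 2$. A silent
removal needs no answer, and a visible one is answered by $P_1\tr{\bullet}P_1$.
\item[--] Suppose that the only copy of $P_i$ is removed. Then $v+m'$ silently
erases all its copies of $P_i$ but one, which keeps it related to $u+m$, and
applies the same rule.
\end{itemize}
The same answers work for weak bisimilarity.

(ii) For a process $w$ of $\Delta'_\cM$, consider the runs from $w$ whose last
transition is a $\bullet$-transition into $0$. Let $\dist(w)$ be the least number
of $\bullet$-transitions in such a run, or $\infty$ if there is none. Every
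variable has a $\bullet$-rule, so $0$ is equivalent only to itself. Matching runs
step by step then shows that $\dist$ is invariant under $\approx'$.

The last transition of such a run must be $P_1\tr{\bullet}0$. Silent steps create
no markers and can erase any token. It follows that, for $z\in\N^V$,
\[
\begin{array}{l}
\dist(0)=\infty,\qquad \dist(P_i)=i,\qquad \dist(z+P_1)=1,\\[2pt]
\dist(z)=\dist(z+P_i)=2\quad\text{if $z\neq 0$ and $i\geq 3$.}
\end{array}
\]
Call $w$ \emph{simple} if it has the form $z$ or $z+P_j$, with $z\in\N^V$ and
$j\geq 3$. Silent steps preserve simplicity. For simple $w$ and $3\leq i\leq r$,
the values above show that $P_i\in w$ iff $w\Ra w'$ for some $w'$ with
$\dist(w')=i$. By (F2), equivalent simple processes therefore carry the same
marker, or both carry none.

We prove that the restriction of $\approx'$ to $\N^V$ is a branching bisimulation
of $\Delta_\cM$. Processes in $\N^V$ have the same silent transitions in the two
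systems, so only visible transitions need attention. Let $u\approx' v$ and
$u\tr{\alpha_i}u'$. In $\Delta'_\cM$, the transition $u\tr{\bullet}u'+P_i$ has an
answer
\[
v\Ra v_1\tr{\bullet}v'+P_j\approx' u'+P_i,
\qquad v_1,v'\in\N^V,\quad u\approx' v_1,
\]
where $j=1$ or $j\geq 3$. Since $\dist(u'+P_i)\geq 2$, we have $j\neq 1$. So both
results are simple and $j=i$. Thus $v_1\tr{\alpha_i}v'$ in $\Delta_\cM$.

It remains to cancel $P_i$. Since $u'+P_i\Ra u'$, (F2) gives
$v'+P_i\Ra w\approx' u'$ for some $w$. This $w$ is simple, so it has no marker,
and hence $v'\Ra w$. Symmetrically, $u'\Ra w'\approx' v'$ for some $w'$. By (F2)
again, $w'\Ra w''\approx' w\approx' u'$ for some $w''$. Now (F3), applied to
$u'\Ra w'\Ra w''$, gives $u'\approx' w'\approx' v'$. \qed

\bigskip
\noindent\emph{Proof of Theorem~\ref{th-one}.}
The only new silent rules erase markers, so $\Delta'_\cM$ is normed and has no
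infinite silent run. It has finitely many weak bisimilarity classes by
Proposition~\ref{prop-weak} and Lemma~\ref{lem-one}(i). If $\cM$ halts then
$\approx'$ has finitely many classes by Theorem~\ref{th-yes} and
Lemma~\ref{lem-one}(i). If $\cM$ does not halt then the processes $nB$, which are
still reachable from $B$, are pairwise inequivalent by Theorem~\ref{th-no} and
Lemma~\ref{lem-one}(ii). Hence $B$ is branching regular in $\Delta'_\cM$ iff
$\cM$ halts. \qed

\end{document}
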